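\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumitem,sectsty}
\usepackage[colorlinks=true]{hyperref}
\sectionfont{\centering}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large THE RANGE OF TEST FUNCTIONS FOR THE FOURIER RELATIVE TRACE FORMULA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
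\maketitle

\begin{abstract}
\noindent We prove the adelic Bruggeman-Kuznetsov (BK) formula, for both signs and every non-archimedean test function, when the archimedean test function is holomorphic and $O(|t|^{-B})$ in $|\Im t|\le A$ with $A>7/64$ and $B\ge 43/32$. The opposite sign adelic formula was known for $A>13$, $B>2$, and the classical formula for $A>1/4$, $B>2$. Allowing smooth summation, we find the optimal condition on $A$ when $B>2$, and the optimal condition on $B$ when $A\ge1/8$. In the absence of exceptional eigenvalues no holomorphy is needed.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation}

The formula of Bruggeman \cite{Br} and Kuznetsov \cite{Ku} converts an average of Fourier coefficients of Maass forms, weighted by a function $h$ of the spectral parameter, into a sum of Kloosterman sums. The relative trace approach of Zagier and Jacquet, worked out adelically by Knightly and Li \cite{KL}, also allows a test function $f$ at the finite places. Hu, Petrow and Young \cite{HPY} used this freedom to prescribe local components when the two frequencies have the same sign. Di Scipio \cite{DS} then treated opposite signs. (He also treated the Petersson formula of weight two, which contains no function $h$ and will not concern us.)

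In these formulas $h$ is even, holomorphic in a strip $|\Im t|\le A$, and $O(|t|^{-B})$ there. The refined formula \cite[Theorem 1.2.2]{DS} requires $A>13$ and $B>2$, together with two assumptions on $f$, and the sequel \cite{DS2} also works in the strip $|\Im t|\le13$. For the classical formula the textbook condition is $A>1/2$, $B>2$ \cite[(15.19)]{IK}, and the best condition known to us is
\[
A>1/4,\qquad B>2,
\]
see \cite{Yo2}, \cite{BM} and \cite[\S7]{DK}. These two numbers are the limits of absolute convergence: the first comes from the Weil bound and the second from the Weyl law. Our purpose is to pass both limits and to find where the formula really stops being true. To our knowledge the results are new even for $\mathrm{SL}_2(\mathbb{Z})$.

We write both sides as contour integrals against Selberg's Kloosterman zeta function \cite{Se}, and then use cancellation over the modulus, both pointwise and in mean square. For classical Kloosterman sums the continuation, growth and spectral expansion of this function are due to Selberg, Goldfeld and Sarnak \cite{GS}, and Kuznetsov; see also \cite{Mo} and \cite{Yo1}. The variant with Bessel weights that we use goes back to Niebur \cite{Ni}. We derive the versions needed for general $f$ directly from the formula for Paley-Wiener functions.

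\subsection{Statement of main results}

Notation is collected in Section \ref{sec:notation}. For $A\ge0$ and $B\in\R$, let $\T(A,B)$ be the space of functions $h$ such that
\begin{equation}
\begin{cases}
h \text{ is even and continuous on } |\Im t|\le A,\\
h \text{ is holomorphic in } |\Im t|<A,\\
h(t)\ll(1+|t|)^{-B} \text{ on } |\Im t|\le A.
\end{cases}
\end{equation}
Thus $\T(0,B)$ consists of continuous functions on the real line. Fix a smooth compactly supported $\rho:\R\to[0,\infty)$ with $\rho(0)=1$. We use two summation conventions, both of which give the usual value in the case of absolute convergence.
\begin{itemize}[itemsep=0em]
\item[(S1)] A sum or integral over the spectral parameter means its limit as $T\to\infty$, with $h(t)e^{-t^2/T^2}$ in place of $h(t)$.
\item[(S2)] A sum over the moduli $c$ means its limit as $X\to\infty$, with the factor $\rho(\log c/\log X)$ inserted.
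\end{itemize}
Theorem \ref{thm:convergence} below gives ranges in which they can be dispensed with.

\begin{theorem}[Unrefined BK formula]\label{thm:main}
Let $f\in\mathcal H$ have level $N$, and let $m_1,m_2\in\frac1N\mathbb Z$ be non-zero. Suppose that
\begin{equation}\label{eq:range}
A\ge\Theta,\qquad B>\max\left(\tfrac32-2A,\ 2-6A\right).
\end{equation}
Then for every $h\in\T(A,B)$ the limits \textup{(S1)} and \textup{(S2)} exist, and
\begin{align}
&\sum_{\pi}h(t_\pi)\sum_{\varphi\in\mathcal B(\pi)}a_{\pi(f)\varphi}(m_1)\overline{a_{\varphi}(m_2)}
+\frac1{4\pi}\sum_{\chi}\sum_{\phi\in\mathcal B(\chi)}\int_{\R}h(t)\,a_{E(\pi_{it}(\chi)(f)\phi_{it})}(m_1)\overline{a_{E(\phi_{it})}(m_2)}\,dt\notag\\
&\qquad-\frac{\delta}{4\pi}\int_{\R}h(t)\,t\tanh(\pi t)\,dt
=\sum_{c}\frac{H(m_1,m_2,c)}{c}H_\infty\left(\frac{4\pi\sqrt{|m_1m_2|}}{c}\right).\label{eq:BK}
\end{align}
Here
\begin{itemize}[itemsep=0em]
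\item $\pi$ runs over the cuspidal representations that are spherical at $\infty$, and $\chi$ over the Hecke characters of finite order; \textup{(S1)} is applied to the left side as a whole;
\item $\Theta$ is the largest $\sigma>0$ for which the total coefficient of $h(i\sigma)$ on the left is non-zero, and $\Theta=0$ if there is none; one has $\Theta\le7/64$ by Kim and Sarnak \cite{KS};
\item $c$ runs over the positive reals with $c^2\in\Q$; the Kloosterman sum $H(m_1,m_2,c)$ and the diagonal weight $\delta$ are given in \eqref{eq:kloosterman} and \eqref{eq:delta}, and $\delta=0$ if $m_1m_2<0$;
\item $H_\infty=H_\infty^{\pm}$ according to the sign of $m_1m_2$, where
\begin{equation}\label{eq:transforms}
H^+_\infty(x)=\frac i2\int_{\R}J_{2it}(x)\frac{t\,h(t)}{\cosh(\pi t)}dt,\qquad
H^-_\infty(x)=\frac1\pi\int_{\R}K_{2it}(x)\sinh(\pi t)\,t\,h(t)\,dt.
\end{equation}
\end{itemize}
\end{theorem}

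Ordinary convergence of the geometric side is governed by the exponent
\begin{equation}
\Lambda=\inf\Big\{\alpha\ge0:\ \sum_{c\le X}\frac{H(m_1,m_2,c)}{c}\ll X^{2\alpha}\Big\},
\end{equation}
which the Linnik-Selberg conjecture predicts to be zero. We show in Lemma \ref{lem:partial}, following Kuznetsov, that
\begin{equation}\label{eq:Lambda}
\Theta\le\Lambda\le\max(\Theta,1/12)\le7/64.
\end{equation}

\begin{theorem}[Convergence]\label{thm:convergence}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}[itemsep=0em,label=(\arabic*)]
\item If $B>1$, then \textup{(S1)} may be replaced by truncation to $|t|\le T$.
\item If $A>\Lambda$, the geometric side converges when summed in order of increasing $c$, and \textup{(S2)} may be omitted. If $A>1/4$, it converges absolutely.
\item If $A>\Theta$, its partial sums over $c\le X$ tend to the left side of \eqref{eq:BK} as $X\to\infty$ outside a set of finite measure for $dX/X$.
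\end{enumerate}
\end{theorem}

For $\mathrm{SL}_2(\mathbb Z)$ we have $\Theta=0$, so part (2) applies to all $A>1/12$ and part (3) to all $A>0$.

The geometric and spectral assumptions of \cite[\S1.2]{DS} ask that $f$ be supported in $a(y)^{-1}K_\fin a(y)$ for some $y\in\Q_+$, and be a product of newform projectors and normalised characteristic functions of groups $K_0(p^e)$. Under these assumptions the coefficients in \eqref{eq:BK} are expressed in \cite[(1.5), (1.7), \S4.1]{DS} through the parity $p(\pi)$, the Hecke eigenvalues $\lambda_\pi(m)$ and weights $w(\pi,f)$. This step does not involve $h$, so the two theorems above give the following.

\begin{theorem}[Refined BK formula]\label{thm:refined}
Let $f$ satisfy the geometric and spectral assumptions, and let $m_1,m_2$ be integers prime to $N$ with $m_1m_2<0$. If $h\in\T(A,B)$ with $A>7/64$ and $B\ge43/32$, then
\begin{align*}
&\sum_{\pi\in\mathcal F_0(f)}p(\pi)h(t_\pi)w(\pi,f)\lambda_\pi(|m_1|)\overline{\lambda_\pi(|m_2|)}\\
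&\quad+\frac1{4\pi}\sum_{\chi\in\mathcal F_E(f)}p(\pi_{0}(\chi))\int_\R h(t)w(\pi_{it}(\chi),f)\lambda_{\pi_{it}(\chi)}(|m_1|)\overline{\lambda_{\pi_{it}(\chi)}(|m_2|)}\,dt\\
&\qquad=\sum_c\frac{H(m_1,m_2,c)}{c}H^-_\infty\left(\frac{4\pi\sqrt{|m_1m_2|}}{c}\right),
\end{align*}
with all sums and integrals converging in their natural order. With \textup{(S1)} and \textup{(S2)} the identity holds throughout \eqref{eq:range}.
\end{theorem}

In the other direction we prove the following.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $A\ge0$ and $B\in\R$.
\begin{enumerate}[itemsep=0em,label=(\arabic*)]
\item If $A<\Theta$, the limit \textup{(S2)} in \eqref{eq:BK} fails to exist for some $h\in\T(A,B)$.
\item If $A<\Lambda$, the geometric side diverges in its natural order for some $h\in\T(A,B)$.
\item If $B\le\frac32-2A$, then for each $x>0$ there is $h\in\T(A,B)$ with $H_\infty(x)=+\infty$.
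\end{enumerate}
\end{theorem}

Hence, unless all the Kloosterman sums vanish, we obtain two exact statements. For $B>2$, the formula holds on $\T(A,B)$ if and only if $A\ge\Theta$. For $A\ge1/8$, it holds on $\T(A,B)$ if and only if $B>\frac32-2A$.

\begin{remark}
The only pairs for which we do not decide the validity of \eqref{eq:BK} are those in the triangle $\Theta\le A<1/8$, $\frac32-2A<B\le2-6A$. By Proposition \ref{prop:lindelof}, filling it would prove the Lindel\"of hypothesis on average for the Kloosterman zeta function. We also do not prove convergence in the natural order for every $A>0$. By Theorems \ref{thm:convergence} and \ref{thm:optimal}, that statement is equivalent to the Linnik-Selberg conjecture $\Lambda=0$.
\end{remark}

\subsection{Parity with a sharp cutoff}

When $A=0$ the proof allows discontinuous $h$. This gives an exact expression for the difference between the even and odd parts of a family, whose smoothed version is estimated in \cite[\S4.4]{DS}.

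\begin{corollary}\label{cor:parity}
Let $f$ be as in Theorem \ref{thm:refined}, and let $m\in\mathbb N$ be prime to $N$. Suppose that $\mathcal F_0(f)$ has no exceptional spectral parameter, as is the case for $N=1$. If $T>0$ is not one of the $|t_\pi|$, then
\begin{align*}
&\sum_{\substack{\pi\in\mathcal F_0(f)\\|t_\pi|\le T}}p(\pi)w(\pi,f)|\lambda_\pi(m)|^2+(\mathrm{cts.})\\
&\qquad=\lim_{X\to\infty}\sum_c\rho\Big(\frac{\log c}{\log X}\Big)\frac{H(-m,m,c)}{\pi c}\int_{-T}^{T}K_{2it}\Big(\frac{4\pi m}{c}\Big)\sinh(\pi t)\,t\,dt,
\end{align*}
where $(\mathrm{cts.})$ is the continuous term of Theorem \ref{thm:refined} with $h=1_{[-T,T]}$.
\end{corollary}

Proposition \ref{prop:real} gives the unconditional version, with an explicit extra term for each exceptional parameter.

\subsection{Notation and conventions}\label{sec:notation}

\emph{1.4.1 Groups and measures:} These are as in \cite[\S1.4]{DS}. In particular $G=\mathrm{PGL}_2$, $a(y)=\begin{psmallmatrix}y&0\\0&1\end{psmallmatrix}$ and $n(x)=\begin{psmallmatrix}1&x\\0&1\end{psmallmatrix}$. The groups $K_\infty=\mathrm{PSO}_2(\R)$, $K_p=G(\mathbb Z_p)$ and $\mathbb Z_p$ have volume one, and $K_\fin=\prod_pK_p$. We write $\mathcal H=C_c^\infty(G(\A_\fin))$. The level of $f\in\mathcal H$ is the least $N$ for which $f$ is bi-invariant under the principal congruence subgroup $K(N)$. The character $\theta$ of $\Q\backslash\A$ has $\theta_\infty(x)=e(-x)$.
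\medskip

\noindent\emph{1.4.2 Automorphic forms:} Let $\pi_{it}(\chi)$ be the representation induced from $(\chi|\cdot|^{it},\chi^{-1}|\cdot|^{-it})$. For $\phi\in\pi_0(\chi)$, let $\phi_{it}$ be its flat section and $E(\phi_{it})$ the Eisenstein series. The sets $\mathcal B(\pi)$ and $\mathcal B(\chi)$ are orthonormal bases of the $K_\infty\times K(N)$-fixed vectors of $\pi$ and $\pi_0(\chi)$. The families $\mathcal F_0(f)$ and $\mathcal F_E(f)$ consist of those $\pi$ and $\chi$ on whose representations $f$ does not act as zero. If $\varphi$ is one of these automorphic forms, with spectral parameter $t$, then its coefficients are normalised so that the non-constant part of $\varphi(n(x)a(y))$, for $x\in\R$ and $y>0$, is
\[
2\Big(\frac{y\cosh(\pi t)}{\pi}\Big)^{1/2}\sum_{m\ne0}a_\varphi(m)K_{it}(2\pi|m|y)e(mx).
\]

\noindent\emph{1.4.3 Geometric terms:} We put
\begin{equation}\label{eq:kloosterman}
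H(m_1,m_2,c)=\iint_{\A_\fin^2}f\begin{pmatrix}-t_1&-c^{-2}-t_1t_2\\1&t_2\end{pmatrix}\theta_\fin(m_1t_1-m_2t_2)\,dt_1dt_2
\end{equation}
and, when $m_1m_2>0$,
\begin{equation}\label{eq:delta}
\delta=\sqrt{m_2/m_1}\int_{\A_\fin}f\big(n(u)a(m_2/m_1)\big)\theta_\fin(-m_1u)\,du.
\end{equation}
We abbreviate $b(c)=H(m_1,m_2,c)/c$ and $x_c=4\pi\sqrt{|m_1m_2|}/c$.
\medskip

\noindent\emph{1.4.4 The spectral measure:} We write the left side of \eqref{eq:BK} as $\int h\,d\mu$, where $\mu$ is an even, locally finite complex measure. Off the real line it is carried by finitely many pairs $\pm i\sigma_j$ with $0<\sigma_j\le\Theta$. The total mass of the $j$-th pair is denoted by $\mu_j\neq0$.
\medskip

\noindent\emph{1.4.5 Estimates:} We write $s=\sigma+it$ and $\br z=1+|z|$, and $\int_{(\alpha)}$ is taken upwards along the line of real part $\alpha$. The real parts of complex variables are bounded in all estimates. The numbers $\epsilon,\eta>0$ are sufficiently small; in particular $\eta<1/3$ and $\eta<\sigma_j$ for all $j$. Implied constants may depend on $f,m_1,m_2,A,B,\rho,\epsilon,\eta$, and on $h$ when it is fixed. The space $\T(A,B)$ is a Banach space with norm $\|h\|=\sup\br t^B|h(t)|$.

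\section{Preliminary results}

\subsection{Kloosterman sums}

\begin{lemma}\label{lem:weil}
For any $f\in\mathcal H$, the support of $b$ lies in a finite union of sets $q_0\mathbb N$ with $q_0>0$. For $C\ge1$ and $0<Y\le C$,
\begin{equation}\label{eq:weil}
\sum_{C\le c\le C+Y}|b(c)|\ll C^\epsilon\big(1+YC^{-1/2}\big),\qquad \sum_{C\le c\le2C}|b(c)|^2\ll C^\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $f=\bigotimes_pf_p$. Let $S$ be a finite set of primes outside which $f_p=1_{K_p}$ and $m_1,m_2$ are units. For $p\notin S$, the local factor of \eqref{eq:kloosterman} vanishes unless $v_p(c^2)=2e$ with $e\ge0$ an integer. It is then the classical sum $S(m_1,p^{2e}c^{-2}m_2;p^e)$, whose modulus is at most $(e+1)p^{e/2}$ by the Weil bound \cite[Corollary 11.12]{IK}.

For $p\in S$, choose $M\ge1$ with $\max|g_{ij}|_p^2\le M|\det g|_p$ on the support of $f_p$, and put $r=(M/|c^2|_p)^{1/2}$. The local integrand vanishes unless $r\ge1$ and
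\[
|t_1|_p\le r,\qquad|t_2|_p\le r,\qquad|c^{-2}+t_1t_2|_p\le r.
\]
This region has volume at most $Mr$. That is clear if $r\le M$. If $r>M$, then $|t_1t_2|_p=r^2/M$, so $|t_1|_p\ge r/M$, and for each $t_1$ the variable $t_2$ lies in a ball of radius at most $M$.

Thus $b(c)=0$ unless $c=qn$, where $n\in\mathbb N$ is prime to $S$ and $q^2=\prod_{p\in S}p^{e_p}$ with the $e_p$ bounded below. In that case $b(c)\ll n^{\epsilon-1/2}$. There are $O(C^\epsilon)$ values $q\le2C$, and summing over $n$ for each of them gives \eqref{eq:weil}.
\end{proof}

We apply the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} on each set $q_0\mathbb N$. For $C,T\ge1$ and any weights $|v(c)|\le1$ it gives
\begin{equation}\label{eq:MV}
\bigg(\frac1T\int_{-T}^T\Big|\sum_{C\le c\le2C}v(c)b(c)c^{-2s}\Big|^2dt\bigg)^{1/2}\ll C^{\epsilon-2\sigma}\Big(1+\frac CT\Big)^{1/2}.
\end{equation}

\subsection{The Bessel kernel}

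Let $\mathcal J$ be the Bessel function $J$ if $m_1m_2>0$, and $I$ if $m_1m_2<0$. Throughout the paper we put
\[
g(s)=h(is),\qquad\beta(s,x)=\frac{\pi s}{\cos(\pi s)}\mathcal J_{2s}(x).
\]
Since $2\sin(\pi\nu)K_\nu=\pi(I_{-\nu}-I_\nu)$ and $h$ is even, both transforms in \eqref{eq:transforms} take the form
\begin{equation}\label{eq:H0}
H_\infty(x)=\frac1{2\pi i}\int_{(0)}g(s)\beta(s,x)\,ds.
\end{equation}
For bounded $x>0$, and for $\sigma\ge0$ or $|t|\ge1$, the power series shows that
\begin{equation}\label{eq:series}
\mathcal J_{2s}(x)=\frac{(x/2)^{2s}}{\Gamma(1+2s)}\big(1+O(x^2/\br t)\big).
\end{equation}
Hence, for $\sigma\ge0$ and $c$ in the support of $b$,
\begin{equation}\label{eq:beta}
\beta(s,x_c)=\gamma(s)c^{-2s}\big(1+d_c(s)\big),\qquad\gamma(s)=\frac{\pi s\,(2\pi\sqrt{|m_1m_2|})^{2s}}{\cos(\pi s)\Gamma(1+2s)},
\end{equation}
where $d_c(s)\ll c^{-2}$ is holomorphic. By Stirling's formula,
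\begin{equation}\label{eq:stirling}
|\gamma(s)|\asymp|s|\br t^{-1/2-2\sigma}\qquad(|\sigma|\le2/5\ \text{ or }\ |t|\ge1).
\end{equation}

Suppose that $A>0$ and $0<\alpha\le\min(A,2/5)$. Let $\cL_\alpha$ be the polygonal path through
\[
A-i\infty,\quad A-i,\quad\alpha-i,\quad\alpha+i,\quad A+i,\quad A+i\infty.
\]
No pole of $\beta$ lies between this path and the imaginary axis. If $h\in\T(A,B)$ with $B>\frac32-2A$, then
\begin{equation}\label{eq:H1}
H_\infty(x)=\frac1{2\pi i}\int_{\cL_\alpha}g(s)\beta(s,x)\,ds,\qquad\text{and so}\qquad H_\infty(x_c)\ll\|h\|c^{-2\alpha}.
\end{equation}
Indeed, the identity holds for $g(s)e^{s^2/T^2}$ by Cauchy's theorem, and \eqref{eq:stirling} allows us to let $T\to\infty$ by dominated convergence. If also $B>1$, truncating \eqref{eq:H0} at height $T$ gives the same limit, since the horizontal segments at height $\pm T$ contribute $O(T^{1/2-B})$.

\subsection{The relative trace formula for rapidly decreasing functions}

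The next proposition is our starting point. Its proof is that of \cite[\S7]{KL} and \cite[\S4]{DS}; we go through it to show that no condition on $f$ is needed.

\begin{proposition}\label{prop:base}
For $T\in\R$ we have
\begin{equation}\label{eq:weyl}
|\mu|([T-1,T+1])\ll\br T.
\end{equation}
Moreover \eqref{eq:BK} holds, with absolute convergence, if $h\in\T(1,B)$ for every $B$.
\end{proposition}

\begin{proof}
First let $h$ be the Fourier transform of an even function in $C_c^\infty(\R)$. It is then the Selberg transform of a smooth, compactly supported, bi-$K_\infty$-invariant function $f_\infty$ on the identity component of $G(\R)$ \cite[Proposition 3.6]{KL}. Let $k$ be the associated point pair invariant, and let $K(x,y)=\sum_{\xi\in G(\Q)}(f_\infty\otimes f)(x^{-1}\xi y)$. For $w>0$ put $y_j=w/|m_j|$ and
\[
I(w)=\frac1{\sqrt{y_1y_2}}\iint_{(\Q\backslash\A)^2}K\big(n(u_1)a(y_1),n(u_2)a(y_2)\big)\theta(m_1u_1-m_2u_2)\,du_1du_2.
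\]
The spectral expansion of $K$ converges absolutely and uniformly on compacta (\cite[Theorem 3.1.1]{DS}, see also \cite[Corollary 6.12]{KL}). The residual spectrum does not contribute, since $m_1m_2\ne0$. So $I(w)$ is the first line of \eqref{eq:BK} with $h(t)$ multiplied by $\frac4\pi\cosh(\pi t)K_{it}(2\pi w)^2$. This factor is non-negative, and its integral over $w>0$ is $1/2$.

On the other hand, the Bruhat decomposition gives
\[
I(w)=\delta\int_\R k(i,i+u)e(wu)\,du+\sum_c\frac{H(m_1,m_2,c)}{\sqrt{y_1y_2}}\iint_{\R^2}k\Big(z_1,\frac{-1}{c^2z_2}\Big)e(m_2u_2-m_1u_1)\,du_1du_2,
\]
where $z_j=u_j+iy_j$. The integral of the first term over $w>0$ is $\frac\delta2k(i,i)=\frac{\delta}{8\pi}\int h(t)t\tanh(\pi t)dt$. After rescaling $z_1$ and $z_2$, the integral of the $c$-th term is $H(m_1,m_2,c)c^{-2}\sqrt{|m_1m_2|}$ times
\begin{equation}\label{eq:zagier}
\int_0^\infty\!\!\iint_{\R^2}k\Big(\xi_1+iv,\frac{-1}{\xi_2+iv}\Big)e\Big(\frac{x_c}{4\pi}(\xi_2\mp\xi_1)\Big)d\xi_1d\xi_2\frac{dv}v=\frac{2\pi}{x_c}H^\pm_\infty(x_c).
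\end{equation}
The equality \eqref{eq:zagier} is purely archimedean. It is the evaluation of the Fourier transform of the Zagier transform \cite[\S7.5]{KL} and of its modified version \cite[Proposition 4.2.1]{DS}. On the support of the integrand,
\[
\xi_1+\xi_2\ll1,\qquad\tfrac14(\xi_1-\xi_2)^2+v^2=1+\tfrac14(\xi_1+\xi_2)^2+O(v).
\]
Hence $v\ll1$, the pair $(\xi_1,\xi_2)$ lies in a set of area $O(v)$, and \eqref{eq:zagier} converges absolutely, uniformly in $c$. Since $\sum|b(c)|/c<\infty$, we may integrate termwise, and $2\int_0^\infty I(w)dw$ is the diagonal term plus the right side of \eqref{eq:BK}.

To prove \eqref{eq:weyl}, apply this with $f$ replaced by $f_1*f_1^*$ and with both frequencies equal to $m$. The cuspidal coefficients become $\sum_\varphi|a_{\pi(f_1)\varphi}(m)|^2$, and similarly for the continuous ones. Take $h(t)=h_0(t-T)+h_0(t+T)$, where $h_0$ is as above, non-negative on $\R$ and at least $1$ on $[-1,1]$. By positivity the spectral side may be integrated termwise in $w$. The finitely many exceptional terms are $O(1)$, the diagonal term is $O(\br T)$, and the Kloosterman terms are $O(1)$ by \eqref{eq:weil}, \eqref{eq:stirling} and the integral in \eqref{eq:H1} with $A=\alpha=2/5$. We use this for $(f_1,m)=(f,m_1)$ and for $(f_1,m)=(1_{K(N)},m_2)$. The Cauchy-Schwarz inequality then gives \eqref{eq:weyl}. By Fubini's theorem, \eqref{eq:BK} now follows for every $f$ and every Paley-Wiener function $h$.

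Finally, if $h\in\T(1,B)$ for every $B$, then all derivatives of $\widehat h(u)=\int h(t)e^{-itu}dt$ are $O(e^{-|u|})$. Smooth even truncations of $\widehat h$ give Paley-Wiener functions converging to $h$ in $\T(2/5,3)$. Both sides of \eqref{eq:BK} are continuous on that space, by \eqref{eq:weyl}, \eqref{eq:H1} and \eqref{eq:weil}.
\end{proof}

\section{The Kloosterman zeta function}

For $\sigma>1/4$ define
\begin{equation}\label{eq:ZR}
Z(s)=\sum_cb(c)c^{-2s},\qquad R(s)=\sum_cb(c)\beta(s,x_c)=\gamma(s)\big(Z(s)+V(s,0)\big),
\end{equation}
where $V(s,z)=\sum_cb(c)d_c(s)c^{-2s-2z}$. By Lemma \ref{lem:weil} these series converge absolutely, and $V$ is holomorphic and bounded for $\sigma\ge0$, $\Re z\ge-1/2$.

\subsection{Analytic continuation}

We compare $R$ with a Cauchy transform of the spectral measure. Put
\begin{equation}
\kappa(s)=\frac{e^{s^2}}s,\qquad P(s)=\int\big(\kappa(s-ir)+\kappa(s+ir)\big)\,d\mu(r).
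\end{equation}
By \eqref{eq:weyl}, $P$ is holomorphic in $\sigma>0$ apart from simple poles at the $\sigma_j$, with residues $\mu_j$. Away from these poles $P(s)\ll\br t/\sigma$.

Let $\alpha>0$ be different from the $\sigma_j$, and let $h\in\T(\alpha,B)$ for every $B$. The integral of an odd function along $(\alpha)$ is half the difference of its integrals along $(\alpha)$ and $(-\alpha)$. So Fubini's theorem and the residue theorem give
\begin{equation}\label{eq:cauchy}
\frac1{2\pi i}\int_{(\alpha)}g(s)P(s)\,ds=\int_{|\Im r|<\alpha}h(r)\,d\mu(r).
\end{equation}

\begin{proposition}\label{prop:continuation}
The difference $F=R-P$ continues to an odd holomorphic function on $|\sigma|<2/5$, and $F(s)\ll\br t$ for $|\sigma|\le1/3$.
\end{proposition}

\begin{proof}
The function $F$ is holomorphic and $O(\br t)$ on $3/10\le\sigma\le2/5$. For $\alpha\in\{3/10,2/5\}$ consider
\begin{equation}\label{eq:Psi}
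\Psi_\alpha(z)=\frac1{2\pi i}\int_{(\alpha)}F(s)\big(\kappa(s-z)-\kappa(s+z)\big)\,ds.
\end{equation}
It is odd in $z$ and holomorphic off the lines $\Re z=\pm\alpha$. If $\Re z>1$, the function $g(s)=\kappa(s-z)-\kappa(s+z)$ is even, holomorphic and rapidly decreasing on $|\sigma|\le1$. By \eqref{eq:H1} and \eqref{eq:cauchy}, $\Psi_\alpha(z)$ is then the difference of the two sides of \eqref{eq:BK}, which is zero by Proposition \ref{prop:base}. Hence $\Psi_\alpha(z)=0$ throughout $\Re z>\alpha$.

For $3/10<\Re z<2/5$ the residue theorem now gives
\[
F(z)=\Psi_{2/5}(z)-\Psi_{3/10}(z)=\Psi_{2/5}(z).
\]
Thus $\Psi_{2/5}$ is the required continuation, and the bound follows from the Gaussian decay of $\kappa$.
\end{proof}

By \eqref{eq:ZR} and \eqref{eq:stirling}, it follows that $Z$ is meromorphic in $\sigma>0$. Its poles are exactly the $\sigma_j$, they are simple with residues $r_j=\mu_j/\gamma(\sigma_j)$, and away from them
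\begin{equation}\label{eq:growth}
Z(s)\ll\sigma^{-2}\br t^{1/2+2\sigma}\qquad(0<\sigma\le1/3).
\end{equation}
For $\sigma\ge1/3$ the function $Z$ is bounded.

\subsection{Mean values}

Put $\nu(\sigma)=\max(0,\frac12-4\sigma)$, so that the condition on $B$ in \eqref{eq:range} reads
\begin{equation}\label{eq:range2}
B>\tfrac32-2A+\nu(A).
\end{equation}
The next lemma is an instance of Carlson's method (cf.\ \cite[\S7.9]{Ti}).

\begin{lemma}\label{lem:mean}
Fix $\alpha>0$. Uniformly for bounded $\sigma\ge\alpha$ and for $T\ge1$,
\[
\int_{T\le|t|\le2T}|Z(\sigma+it)|^2dt\ll T^{1+2\nu(\alpha)+\epsilon}.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma\le1/3$ and $\eta<\alpha/2$. With $Y=T^2$ we have
\[
\sum_cb(c)c^{-2s}e^{-(c/Y)^2}=\frac1{2\pi i}\int_{(1)}Z(s+z)\Gamma(z)Y^{2z}dz.
\]
Move the contour to $\Re(s+z)=\eta$. The pole at $z=0$ gives $Z(s)$. The poles at $z=\sigma_j-s$ give $O(1)$, by the exponential decay of $\Gamma$. By \eqref{eq:growth}, the remaining integral is
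\[
\ll T^{1/2+2\eta}Y^{2\eta-2\sigma}=T^{1/2-4\sigma+6\eta}.
\]
By \eqref{eq:MV}, the root mean square of the series on the left is
\[
\ll1+\sum_{C=1,2,4,\dots}C^{\epsilon-2\alpha}(1+C/T)^{1/2}e^{-(C/Y)^2}\ll T^{\nu(\alpha)+3\epsilon}.
\]
Since $\eta$ and $\epsilon$ are arbitrarily small, the lemma follows.
\end{proof}

\subsection{Partial sums}

\begin{lemma}\label{lem:partial}
The inequalities \eqref{eq:Lambda} hold. Moreover, for $1\le T\le C$, $|t|\le T$ and any interval $I\subseteq[C,2C]$,
\begin{equation}\label{eq:partial}
\sum_{c\in I}b(c)c^{-2it}\ll C^\epsilon\big(T^{1/2}+C^{2\Lambda}\big).
\end{equation}
\end{lemma}

\begin{proof}
The series $Z(s)$ converges for $\sigma>\Lambda$, so $\Theta\le\Lambda$. Let $\psi$ be the convolution of $1_I$ with a fixed smooth probability density, rescaled to have support in $[-C/2T,C/2T]$. Integration by parts gives, for every $j\ge0$,
\[
\widetilde\psi(z):=2\int_0^\infty\psi(x)x^{2z-1}dx\ll_jC^{2\Re z}\br z^{-1}(1+|z|/T)^{-j}.
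\]
Moving the contour to $\Re z=\eta$ and using \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:smoothsum}
\sum_cb(c)c^{-2it}\psi(c)=\frac1{2\pi i}\int_{(1)}Z(z+it)\widetilde\psi(z)\,dz\ll C^{2\Theta}+C^\epsilon T^{1/2}.
\end{equation}
The function $\psi-1_I$ is supported on two intervals of length $C/T$ and has total variation $O(1)$.

Take first $t=0$ and $T=C^{1/3}$. By \eqref{eq:weil}, replacing $\psi$ with $1_I$ in \eqref{eq:smoothsum} costs $O(C^{1/6+\epsilon})$. Summing over dyadic $C$ gives $\Lambda\le\max(\Theta,1/12)$.

For general $|t|\le T$, the function $x^{-2it}(\psi(x)-1_I(x))$ still has total variation $O(1)$. By partial summation and the definition of $\Lambda$, the replacement costs $O(C^{2\Lambda+\epsilon})$. This proves \eqref{eq:partial}.
\end{proof}

\section{Holomorphic test functions}

In this section we prove Theorems \ref{thm:main} and \ref{thm:convergence} for $A>0$. Let $h\in\T(A,B)$, assume \eqref{eq:range}, and take $\eta<A$. Put $\alpha=\min(A,2/5)$, so that $\alpha\ge\Theta$. By \eqref{eq:stirling} and \eqref{eq:range2} there is $\epsilon_0>0$ such that
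\begin{equation}\label{eq:decay}
g(s)\gamma(s)\ll\br t^{-1-\nu(A)-2\epsilon_0}\qquad(s\in\cL_\eta\cup\cL_\alpha).
\end{equation}
Together with Lemma \ref{lem:mean}, this shows that
\begin{equation}
\cS(h)=\sum_j\mu_jg(\sigma_j)+\frac1{2\pi i}\int_{\cL_\eta}g(s)R(s)\,ds
\end{equation}
converges absolutely. We show that each side of \eqref{eq:BK} equals $\cS(h)$.

\subsection{Limiting argument for the spectral side}

\begin{proposition}\label{prop:spectral}
The left side of \eqref{eq:BK}, taken in the sense \textup{(S1)}, equals $\cS(h)$. If $B>1$, then also $\int_{|t|\le T}h\,d\mu\to\cS(h)$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Suppose first that $h$ decreases rapidly in its strip. Then $\cL_\eta$ may be straightened to the line $(\eta)$, where $R=P+F$. Since $gF$ is odd and holomorphic on $|\sigma|\le\eta$, its integral vanishes. So \eqref{eq:cauchy} gives $\cS(h)=\int h\,d\mu$.

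In general, let $\omega_T(t)$ be either $e^{-t^2/T^2}$ or $\pi^{-1/2}\int_{-T}^Te^{-(t-u)^2}du$, with $T\ge1$. These functions are even and entire. In the strip they are rapidly decreasing, bounded uniformly in $T$, and tend pointwise to $1$. By dominated convergence,
\[
\int h\,\omega_T\,d\mu=\cS(h\omega_T)\longrightarrow\cS(h).
\]
The first choice proves the first claim. For the second choice, $\omega_T(t)-1_{[-T,T]}(t)\ll e^{-(|t|-T)^2}$ on $\R$. By \eqref{eq:weyl}, passing to the sharp cutoff therefore costs $O(T^{1-B})+o(1)$.
\end{proof}

\subsection{Limiting argument for the geometric side}

For $\Re z>1/4$, equations \eqref{eq:H1} and \eqref{eq:beta} give
\begin{equation}\label{eq:D}
D(z):=\sum_cb(c)H_\infty(x_c)c^{-2z}=\frac1{2\pi i}\int_{\cL_\alpha}g(s)\gamma(s)\big(Z(s+z)+V(s,z)\big)\,ds.
\end{equation}
Put $L=2\log X$ and $\widetilde\rho(\zeta)=\int\rho(u)e^{u\zeta}du$. The function $\widetilde\rho$ is entire and decreases rapidly in vertical strips. By Laplace inversion,
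\begin{equation}\label{eq:mellin}
\Sigma_\rho(X):=\sum_cb(c)H_\infty(x_c)\rho\Big(\frac{\log c}{\log X}\Big)=\frac1{2\pi i}\int_{(L)}\widetilde\rho(\zeta)D(\zeta/L)\,d\zeta.
\end{equation}

\begin{proposition}\label{prop:geometric}
We have $\Sigma_\rho(X)\to\cS(h)$ as $X\to\infty$.
\end{proposition}

\begin{proof}
On $\cL_\alpha$ we have $\sigma\ge\Theta$, so for $0<\Re z\le1$ the point $s+z$ has distance at least $\Re z$ from the poles of $Z$. By Lemma \ref{lem:mean} and the Cauchy-Schwarz inequality,
\[
\int_{T\le|t|\le2T}|Z(A+it+z)|\,dt\ll(T+|z|)^{1+\nu(A)+\epsilon}+1/\Re z.
\]
We use this with \eqref{eq:decay} on the unbounded parts of $\cL_\alpha$, and \eqref{eq:growth} on the bounded part. It follows that the integral in \eqref{eq:D} continues $D$ holomorphically to $\Re z>0$, with
\begin{equation}\label{eq:Dbound}
D(z)\ll\br z^2/\Re z\qquad(0<\Re z\le1).
\end{equation}
When $|z|$ is small the term $1/\Re z$ does not occur for $T\ge2$, so the tails of the integral are small uniformly in $z$.

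For such $z$, with $\Re z>0$, move the contour from $\cL_\alpha$ to $\cL_\eta$. The poles $s=\sigma_j-z$ lie strictly between the two paths, even if $A=\Theta$. Hence
\[
D(z)=\sum_jr_jg(\sigma_j-z)\gamma(\sigma_j-z)+\frac1{2\pi i}\int_{\cL_\eta}g(s)\gamma(s)\big(Z(s+z)+V(s,z)\big)\,ds.
\]
Since $g$ is continuous on the closed strip, $D(z)\to\cS(h)$ as $z\to0$ in $\Re z>0$.

Now move the line in \eqref{eq:mellin} to $\Re\zeta=1$. There $D(\zeta/L)$ is bounded when $|\zeta|/L$ is small, and is $O(|\zeta|^3)$ otherwise by \eqref{eq:Dbound}. Dominated convergence gives $\Sigma_\rho(X)\to\rho(0)\cS(h)=\cS(h)$.
\end{proof}

Propositions \ref{prop:spectral} and \ref{prop:geometric} prove Theorem \ref{thm:main} for $A>0$.

\subsection{Proof of Theorem \ref{thm:convergence}}

\emph{4.3.1 The spectral side:} For $A>0$, part (1) follows from Proposition \ref{prop:spectral} and the observation after \eqref{eq:H1}. For $A=0$ we have $B>2$, so the sums and integrals in question converge absolutely.
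\medskip

\noindent\emph{4.3.2 The natural order:} If $A>1/4$, absolute convergence follows from \eqref{eq:H1} and \eqref{eq:weil}. Suppose that $\Lambda<A\le1/4$. For an interval $I\subseteq[C,2C]$ with $C\ge1$, equations \eqref{eq:H1} and \eqref{eq:beta} give
\begin{equation}\label{eq:block}
\sum_{c\in I}b(c)H_\infty(x_c)=\frac1{2\pi i}\int_{(A)}g(s)\gamma(s)\sum_{c\in I}b(c)c^{-2s}\,ds+O(C^{-1}).
\end{equation}
We estimate the inner sum by \eqref{eq:MV} if $C\le T^2$, and by \eqref{eq:partial} and partial summation if $C>T^2$. This gives
\[
\frac1T\int_{-T}^T\Big|\sum_{c\in I}b(c)c^{-2A-2it}\Big|dt\ll
\begin{cases}
C^{\epsilon-2A}(1+C/T)^{1/2}&\text{if }C\le T^2,\\
C^{\epsilon-2A}(T^{1/2}+C^{2\Lambda})&\text{if }C>T^2.
\end{cases}
\]
For $\epsilon<A-\Lambda$, both bounds are $\ll C^{-\epsilon}T^{\nu(A)+4\epsilon}$. Take also $4\epsilon<\epsilon_0$ and sum over dyadic $T$ using \eqref{eq:decay}. Then \eqref{eq:block} is $O(C^{-\epsilon})$, uniformly in $I$, so the series converges. Its sum is $\lim\Sigma_\rho(X)$ by partial summation, because the weights $\rho(\log c/\log X)$ have uniformly bounded variation and tend to $1$. This proves part (2).
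\medskip

\noindent\emph{4.3.3 Almost all truncations:} We may suppose that $\Theta<A\le1/4$. Choose $\eta<A-\Theta$ so small that there is a number $\nu'$ with
\[
\nu(A-\eta)<\nu'<\min\big(\tfrac12,\ \nu(A)+\epsilon_0\big).
\]
For $A-\eta\le\sigma\le A+1$, Lemma \ref{lem:mean} gives $\int_{-T}^T|Z(\sigma+iu)|^2du\ll T^{1+2\nu'}$. Hence \eqref{eq:D} continues $D$ to $\Re z>-\eta$, and $D(0)=\cS(h)$. Since $\nu'<1/2$, we also have
\[
\int_{-T}^T\int_\R\frac{|Z(\sigma+it+iy)|^2}{\br y^2}dy\,dt\ll\int_{|u|\le2T}|Z(\sigma+iu)|^2du+T\int_{|u|>2T}\frac{|Z(\sigma+iu)|^2}{u^2}du\ll T^{1+2\nu'}.
\]
Apply Minkowski's inequality to \eqref{eq:D}, and then the Cauchy-Schwarz inequality on dyadic ranges of $t$. Uniformly for $-\eta<x\le1$ we get
\[
\bigg(\int_\R\frac{|D(x+iy)|^2}{\br y^2}dy\bigg)^{1/2}\ll\sum_{T=1,2,4,\dots}T^{-1-\nu(A)-2\epsilon_0}\,T^{1+\nu'}\ll1.
\]

Let $\Sigma(X)=\sum_{c\le X}b(c)H_\infty(x_c)$. For $\Re z>1/4$,
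\[
\frac{D(z)-D(0)}{2z}=\int_0^\infty\big(\Sigma(X)-\cS(h)1_{X\ge1}\big)X^{-2z}\frac{dX}X.
\]
The left side is holomorphic in $-\eta<\Re z<1$, with uniformly bounded $L^2$ norms on vertical lines. By the Paley-Wiener theorem for a strip, its inverse Mellin transform is the same on all these lines. Plancherel's formula on $\Re z=-\eta/2$ then yields
\[
\int_1^\infty|\Sigma(X)-\cS(h)|^2X^{2\eta}\frac{dX}X<\infty.
\]
So $|\Sigma(X)-\cS(h)|\le X^{-\eta}$ for all $X\ge1$ outside a set of finite measure for $dX/X$. This proves part (3).\qed

\section{Test functions on the real line}

When $A=0$ no contour can be moved, and the singularities of $Z$ lie on the line of integration. We show instead that (S2) acts on the spectral side as an approximate identity. We keep the definitions of $\Sigma_\rho(X)$, $L$ and $\widetilde\rho$, and make no assumption on $\Theta$.

\subsection{The formula without holomorphy}

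\begin{proposition}\label{prop:real}
Let $h$ be an even Borel function on $\R$ with $h(t)\ll\br t^{-B}$ for some $B>2$. Suppose that $h$ is continuous at $|\mu|$-almost every real point. Then, as $X\to\infty$,
\begin{equation}\label{eq:real}
\Sigma_\rho(X)=\int_\R h\,d\mu+\sum_j\frac{r_jL}{2\pi}\int_\R h(t)\gamma(it)\widetilde\rho\big(L(\sigma_j-it)\big)\,dt+o(1).
\end{equation}
\end{proposition}

If $\Theta=0$ the sum over $j$ is empty. So the proposition contains the remaining case $A=0$ of Theorem \ref{thm:main}, and with $h=1_{[-T,T]}$ it gives Corollary \ref{cor:parity}.

\subsection{Proof of Proposition \ref{prop:real}}

Take $\eta$ with $B>2+3\eta$. For $0<x:=\Re z\le\eta$ define
\[
D_0(z)=\frac1{2\pi}\int_\R h(t)\gamma(it)\big(Z(z+it)+V(it,z)\big)\,dt.
\]
By \eqref{eq:growth} the integral converges absolutely, and $D_0(z)\ll\br zx^{-2}$.

The integral \eqref{eq:H0} converges absolutely, so \eqref{eq:D} and \eqref{eq:mellin} hold with the imaginary axis in place of $\cL_\alpha$. For each fixed $t$, move the $\zeta$-contour to $\Re\zeta=1$. When $X$ is large we cross the poles $\zeta=L(\sigma_j-it)$, which produce the sum over $j$ in \eqref{eq:real}. What remains is $\frac1{2\pi i}\int_{(1)}\widetilde\rho(\zeta)D_0(\zeta/L)\,d\zeta$.

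Put $Q=|z|/x$, which equals $|\zeta|$ when $z=\zeta/L$. By dominated convergence it suffices to prove that
\begin{equation}\label{eq:goal}
D_0(z)\ll Q^2,\qquad\text{and}\qquad D_0(z)\to\int_\R h\,d\mu\quad\text{as }z\to0\text{ with }Q\text{ fixed}.
\end{equation}
The bound is already known for $|z|\ge\eta$, so let $|z|\le\eta$. We call a quantity \emph{negligible} if it is $O(Q^2)$ and tends to zero as $z\to0$ with $Q$ fixed.
\medskip

\noindent\emph{5.2.1 Reduction to the Cauchy transform:} Replacing $V(it,z)$ by $V(z+it,0)$ changes $D_0(z)$ negligibly, by dominated convergence. The integrand then becomes $h(t)R(z+it)\gamma(it)/\gamma(z+it)$. By \eqref{eq:stirling} and Cauchy's estimate, the derivative of $s/\gamma(s)$ is $O(\br t^{1/2+3\eta})$ for $0\le\sigma\le\eta$. Therefore
\[
\frac{\gamma(it)}{\gamma(z+it)}=\frac{it}{z+it}\Big(1+O\big(|z|\br t^{3\eta}\big)\Big),\qquad\text{where}\quad\Big|\frac{it}{z+it}\Big|\le1+Q.
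\]
By Proposition \ref{prop:continuation} and \eqref{eq:weyl}, we have $\int_T^{T+1}|R(z+it)|\,dt\ll\br T\log(1/x)$. So the error term contributes $O(Q^2x\log(1/x))$, which is negligible.

Write $R=P_0+F_0$, where $P_0$ is the part of $P$ coming from the restriction of $\mu$ to $\R$. On $|\sigma|\le\eta$ the function $F_0$ is odd, holomorphic and $O(\br t)$. Its contribution is $O(Q)$ and tends to $\frac1{2\pi}\int h(t)F_0(it)\,dt=0$, so it too is negligible.

In the contribution of $P_0$, we substitute $t\mapsto-t$ in the term containing $\kappa(z+it+ir)$. This contribution becomes $\int_\R\Phi_z(r)\,d\mu(r)$, where
\[
\Phi_z(r)=\frac1{2\pi}\int_\R h(t)\sum_\pm\frac{\pm it}{z\pm it}\,\kappa(z\pm iy)\,dt,\qquad y=t-r.
\]

\noindent\emph{5.2.2 The approximate identity:} We have
\[
\kappa(z\pm iy)=\frac{e^{-y^2}+O(|z|e^{-y^2/2})}{z\pm iy}.
\]
Hence
\[
\Phi_z(r)=\frac1{2\pi}\int_\R h(t)e^{-y^2}M(t)\,dt+O\big(\br r^{-B}Q^2x\log(1/x)\big),
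\]
where
\[
M(t)=\frac{2z}{(z+iy)(z-iy)}-\sum_\pm\frac{z}{(z\pm it)(z\pm iy)}.
\]
The first term of $M$ has integral $2\pi$. Each of the other two has integral zero, because its poles lie on one side of the real axis. Since $\int_\R|z+iu|^{-2}du=\pi/x$, the Cauchy-Schwarz inequality gives
\[
\int_\R|M(t)|\,dt\le4\pi Q,\qquad\int_{|y|>\epsilon}|M(t)|\,dt\ll Q\sqrt{x/\epsilon}\quad\text{if }|z|<\epsilon/2.
\]
Thus $M/2\pi$ is an approximate identity at $t=r$, for every real $r$ including $r=0$. It follows that $\Phi_z(r)\ll Q^2\br r^{-B}$, and that $\Phi_z(r)\to h(r)$ at each point of continuity of $h$. By \eqref{eq:weyl} and dominated convergence we obtain \eqref{eq:goal}.\qed

\section{Optimality}

\subsection{Proof of Theorem \ref{thm:optimal}}

\emph{6.1.1 The width of the strip:} For $A<\alpha<2/5$, the function $h(t)=e^{-t^2}/(t^2+\alpha^2)$ lies in $\T(A,B)$ for every $B$. Move the contour in \eqref{eq:H0} to $\sigma=2/5$, across the pole at $s=\alpha$. This gives
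\begin{equation}\label{eq:example}
H_\infty(x_c)=\frac{e^{\alpha^2}\gamma(\alpha)}{2\alpha}c^{-2\alpha}+O(c^{-4/5}).
\end{equation}
Up to an absolutely convergent series, the geometric side is therefore a non-zero multiple of $\sum_cb(c)c^{-2\alpha}$. If this series converges, partial summation gives $\Lambda\le\alpha$. Choosing $\alpha<\Lambda$ proves part (2).

For part (1), choose $\alpha<\Theta$ larger than every $\sigma_j\ne\Theta$. As in \eqref{eq:mellin}, moving the contour to $\Re\zeta=1$ gives
\[
\sum_cb(c)c^{-2\alpha}\rho\Big(\frac{\log c}{\log X}\Big)=L\,\widetilde\rho\big(L(\Theta-\alpha)\big)\operatorname*{Res}_{s=\Theta}Z(s)+O(1).
\]
The residue is non-zero, and $\widetilde\rho(u)\to\infty$ as $u\to+\infty$ because $\rho\ge0$ and $\rho(0)=1$. So the limit (S2) does not exist.
\medskip

\noindent\emph{6.1.2 The rate of decay:} Fix $x>0$ and put $\beta_0(s)=\frac12(\beta(s,x)+\beta(-s,x))$. This function is even, and real on the imaginary axis. Define $h$ by
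\[
g(s)=\frac{\beta_0(s)}{(A+1)^2-s^2}\prod_{0\le j\le A}\frac{(j+\frac12)^2-s^2}{(A+1)^2-s^2}.
\]
The product cancels any poles of $\beta_0$ in $|\sigma|\le A$. By \eqref{eq:series} and Stirling's formula, $g(s)\ll\br t^{2A-3/2}$ there. So $h\in\T(A,B)$ whenever $B\le\frac32-2A$.

By \eqref{eq:H0}, $H_\infty(x)$ is the limit of $\frac1{2\pi}\int\beta_0(it)g(it)e^{-t^2/T^2}dt$. The integrand is non-negative, and Stirling's formula gives
\[
\beta_0(it)g(it)=\frac\pi t\cos^2\Big(2t\log\frac{4t}{ex}-\frac\pi4\Big)+O(t^{-2})\qquad(t\to+\infty).
\]
By monotone convergence the limit is $+\infty$. This proves part (3).\qed

\begin{remark}
Absolute convergence cannot be retained for $A<1/4$. Fouvry and Michel \cite{FM} proved that $\sum_{c\le X}|S(1,1;c)|c^{-1/2}\gg X/\log X$. So for level one and $m_1=m_2=1$, the example \eqref{eq:example} with $\alpha<1/4$ gives a geometric side that is not absolutely convergent.
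\end{remark}

\subsection{The remaining triangle}

\begin{proposition}\label{prop:lindelof}
Let $\Theta\le A<\sigma\le1/3$ and $B\ge1$. Suppose that the left side of \eqref{eq:BK} exists in the sense \textup{(S1)} for every $h\in\T(A,B)$. Then for $T\ge1$,
\[
\int_{T\le|t|\le2T}|Z(\sigma+it)|\,dt\ll T+T^{B-1/2+2\sigma}.
\]
\end{proposition}

\begin{proof}
By the uniform boundedness principle, $\int h\,d\mu\ll\|h\|$ for all rapidly decreasing $h\in\T(A,B)$. For measurable $v$ with $|v|\le1$, the function
\[
h(r)=\int_{-T}^Tv(t)\big(\kappa(\sigma+it-ir)+\kappa(\sigma+it+ir)\big)\,dt
\]
has norm $O(T^B)$, and $\int h\,d\mu=\int_{-T}^Tv(t)P(\sigma+it)\,dt$. Hence $\int_{-T}^T|P(\sigma+it)|\,dt\ll T^B$. The same argument applies on the line $(2/5)$, where $R$ is bounded. So $F$ satisfies this bound on $(2/5)$, and by \eqref{eq:Psi} it also does on $(\sigma)$. The bound therefore holds for $R=P+F$ on $(\sigma)$, and we conclude by \eqref{eq:ZR} and \eqref{eq:stirling}.
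\end{proof}

If \eqref{eq:BK} held for all $A>\Theta$ and $B>\frac32-2A$, then letting $A\to\sigma$ would give
\[
\int_{T\le|t|\le2T}|Z(\sigma+it)|\,dt\ll T^{1+\epsilon}\qquad(\Theta<\sigma<1/8).
\]
Lemma \ref{lem:mean} proves this bound for $\sigma\ge1/8$. We do not know how to prove it for any smaller $\sigma$.

\begin{thebibliography}{99}
\bibitem{Br} R. W. Bruggeman, \emph{Fourier coefficients of cusp forms}, Invent. Math. 45 (1978), 1--18.
\bibitem{BM} R. W. Bruggeman and R. J. Miatello, \emph{Sum formula for $\mathrm{SL}_2$ over a totally real number field}, Mem. Amer. Math. Soc. 197 (2009), no. 919.
\bibitem{DS} M. Di Scipio, \emph{The weight two and opposite sign cases for the Fourier relative trace formulas}, arXiv:2603.13062.
\bibitem{DS2} M. Di Scipio, \emph{Non-archimedean generalisations of the Kuznetsov formulas}, arXiv:2611.34689.
\bibitem{DK} G. Djankovi\'c and R. Khan, \emph{The fourth moment of truncated Eisenstein series}, arXiv:2408.14815.
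\bibitem{FM} \'E. Fouvry and P. Michel, \emph{Sommes de modules de sommes d'exponentielles}, Pacific J. Math. 209 (2003), 261--288.
\bibitem{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. 71 (1983), 243--250.
\bibitem{HPY} Y. Hu, I. Petrow and M. P. Young, \emph{A generalized $\mathrm{PGL}(2)$ Petersson/Bruggeman-Kuznetsov formula for analytic applications}, arXiv:2411.05672.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003), 139--183.
\bibitem{KL} A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013), no. 1055.
\bibitem{Ku} N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. 111 (1980), 334--383.
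\bibitem{Mo} Y. Motohashi, \emph{On the Kloosterman-sum zeta-function}, Proc. Japan Acad. Ser. A 71 (1995), 69--71.
\bibitem{Ni} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. 52 (1973), 133--145.
\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965), 1--15.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\bibitem{Yo1} E. Yoshida, \emph{On the order of growth of the Kloosterman zeta function}, J. Math. Soc. Japan 44 (1992).
\bibitem{Yo2} E. Yoshida, \emph{Remark on the Kuznetsov trace formula}, in Analytic Number Theory (Kyoto, 1996), London Math. Soc. Lecture Note Ser. 247, 1997.
\end{thebibliography}
\end{document}
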